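\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Eb}{\overline{\mathbb{E}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\sgn}{\operatorname{sign}}
\newcommand{\Law}{\operatorname{Law}}

\title{The Spectrum of Inner-product Kernel Matrices\\ of Arbitrary Light-tailed Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X_1,\dots,X_n$ be i.i.d.\ random vectors in $\R^p$, and let $A$ be the matrix with off-diagonal entries $k(X_i^TX_j)/\sqrt n$, where $k$ may be discontinuous. The limiting spectrum of $A$ is known when the data are uniform on a sphere or have i.i.d.\ coordinates. We assume only that the scalar $X_1^TX_2$ has, in the sense of moments, lighter tails than a Poisson variable. This covers every subgaussian distribution. It is shown that, for any relative growth of $n$ and $p$, the spectral distribution of $A$ is asymptotically that of the kernel matrix of a Gaussian mixture, whose number of components grows as slowly as one wishes. The reason is a central limit theorem with no independence assumption on the coordinates: light tails alone force inner products to be conditionally Gaussian. Both results fail at Poisson tails. For isotropic light-tailed data, the cubic equation of Cheng and Singer holds for all piecewise continuous kernels of polynomial growth if and only if the fourth moment of $X_1^TX_2$ tends to $3$.
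\end{abstract}

\section{Introduction}

Kernel methods replace a data set by a matrix of pairwise similarities, and the eigenvalues of this matrix govern procedures such as kernel PCA and kernel ridge regression. Random matrix theory describes these eigenvalues precisely for Gaussian data. In applications the coordinates of a data point are strongly dependent. One would therefore like to know how much of the Gaussian theory survives when nothing is assumed about how the data are generated.

We study this question for the $n\times n$ matrix
\begin{equation}\label{eq:A}
A_{ij}=\begin{cases} n^{-1/2}\,k(X_i^TX_j), & i\ne j,\\ 0,& i=j.\end{cases}
\end{equation}
Here $X_1,\dots,X_n$ are independent copies of a random vector $X\in\R^p$, scaled so that $X_1^TX_2$ is of order one. For standard Gaussian data this means $X\sim\cN(0,p^{-1/2}I_p)$.

El Karoui \cite{EK} analyzed smooth kernels at a smaller scale, where a Taylor expansion of $k$ decides the spectrum. At the scale of Eqn.~\eqref{eq:A} the whole function $k$ matters, and the following is known.
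\begin{itemize}
\item[(1)] For Gaussian or spherical data with $p/n$ fixed, Cheng and Singer \cite{CS} found the limiting spectrum, whose Stieltjes transform solves a cubic equation. They raised the question of its universality.
\item[(2)] Do and Vu \cite{DV} obtained the same limit for data with i.i.d.\ coordinates.
\item[(3)] The regime $n\asymp p^\ell$ was treated by Lu and Yau \cite{LY} for Gaussian and spherical data (see also \cite{Mi}), and by Dubova, Lu, McKenna and Yau \cite{DLMY} for i.i.d.\ coordinates.
\end{itemize}
In related models, dependence among coordinates is usually handled by assuming that Lipschitz functions or quadratic forms of $X$ concentrate \cite{EK,BZ,Ya,FMPW}. Gaussian mixtures appear as equivalent models in \cite{SLTC}, for Gram matrices of mixtures of concentrated vectors, and in \cite{DSKLZ}, for generalized linear models whose clusters obey a one-dimensional central limit theorem. In those works the mixture structure, and the Gaussian-like behavior of each component, are hypotheses.

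Our main result, Thm.~\ref{thm:main}, shows that for kernel matrices neither hypothesis is needed. Suppose that $X_1^TX_2$ has tails lighter than Poisson. Then $\R^p$ can be cut into a few cells so that replacing the law of $X$ on each cell by a Gaussian, with the same mean and covariance, leaves the spectrum of $A$ asymptotically unchanged. No independence of coordinates, isotropy, concentration, or relation between $n$ and $p$ is assumed. The tail condition is sharp. A single fourth moment decides whether isotropic data obey the explicit laws of (1)--(3) (Cor.~\ref{cor:four}).

Behind this is a central limit theorem, Thm.~\ref{thm:clt}. The theorems of Sudakov \cite{Su} and of Diaconis and Freedman \cite{DF} give a Gaussian limit for $X^TY$ when $Y$ is a uniformly random direction. Jiang, Lee and Vempala \cite{JLV} treat two log-concave vectors. In Thm.~\ref{thm:clt} neither vector has any symmetry or convexity, and the source of normality is that the kernel $x^Ty$ is positive definite. After conditioning on a regular partition in the sense of Szemer\'edi \cite{Sz}, every \emph{cumulant} of $X_1^TX_2$ is again a positive definite kernel, up to a vanishing error. Cumulants are therefore dominated by moments. This leaves the limiting characteristic function without zeros, and a theorem of Marcinkiewicz and Ostrovskii makes the law normal. Deducing normality from the absence of zeros is a classical device; see \cite{MS,EF}. To our knowledge the positivity of the cumulants, and its consequences here, are new.

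Sec.~\ref{sec:review} reviews the classical tools. Sec.~\ref{sec:model} states the theorems and gives examples, including those that show sharpness. The proofs are in Sec.~\ref{sec:proof}, with auxiliary lemmas in the appendices, and Sec.~\ref{sec:disc} discusses what remains open.

Notations: The dimension $p$ and the laws of all random vectors may depend on $n$, and limits refer to $n\to\infty$. We write $|\cdot|$ and $\langle\cdot,\cdot\rangle$ for the Euclidean (Frobenius) norm and inner product of vectors, matrices and tensors, and $\|\cdot\|$ for the operator norm. A prime on a random object denotes an independent copy. The L\'evy distance is $d$, the variable $\zeta$ is standard normal, and point masses count as normal laws. ``Bounded in every $L^r$'' means bounded uniformly in $n$ for each $r<\infty$.

\section{Review of the Stieltjes Transform and of Cumulants}\label{sec:review}

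\subsection{The Stieltjes Transform}

For a real symmetric $n\times n$ matrix $A$, let $ESD_A$ be the uniform distribution on its eigenvalues. Let $m_A(z)=n^{-1}\Tr(A-z)^{-1}$, where $z$ is fixed and $v=\Im z>0$. The rank inequality \cite[Thm.~A.43]{BS} and the resolvent identity give
\begin{equation}\label{eq:pert}
|m_A-m_B|\le\frac{\pi\rank(A-B)}{nv},\qquad
|m_A-m_B|\le\frac{\|A-B\|_1}{nv^2}\le\frac{|A-B|}{\sqrt n\,v^2},
\end{equation}
where $\|\cdot\|_1$ is the trace norm.

Suppose that $A_{ii}=0$. Let $a$ be the rest of the $i$-th column, and let $R$ be the resolvent at $z$ of the minor without row and column $i$. By Schur's formula,
\begin{equation}\label{eq:schur}
\Tr(A-z)^{-1}-\Tr R=\Psi(a):=-\frac{1+a^TR^2a}{z+a^TRa}.
\end{equation}
The denominator has imaginary part $v(1+|Ra|^2)$. Hence $|\Psi|\le 1/v$, and for real vectors $a,\tilde a$,
\begin{equation}\label{eq:lip}
|\Psi(a)-\Psi(\tilde a)|\le v^{-1}|a^TR^2a-\tilde a^TR^2\tilde a|+v^{-2}|a^TRa-\tilde a^TR\tilde a|.
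\end{equation}

For a kernel matrix of independent points, a martingale argument gives $\E|m_A-\E m_A|^4=O(n^{-2})$, whatever the kernel \cite[Lemma 2.4 and its proof]{CS}. Let $A$ and $\tilde A$ be two such matrices whose mean spectral distributions are tight. By the Borel--Cantelli lemma and the continuity theorem for Stieltjes transforms, applied along subsequences,
\begin{equation}\label{eq:reduce}
\E m_A(z)-\E m_{\tilde A}(z)\to0\ \text{ for every } z
\quad\Longrightarrow\quad d(ESD_A,ESD_{\tilde A})\to0\ \text{ a.s.}
\end{equation}

\subsection{Cumulants and the Marcinkiewicz Theorem}

Let $\mathcal P_q$ be the set of partitions of $\{1,\dots,q\}$. We write $\tau\le\pi$ if $\tau$ refines $\pi$, and $\pi\wedge\sigma$ for the common refinement. If $\pi$ has $b$ blocks, put $w(\pi)=(-1)^{b-1}(b-1)!$. For a sequence $(c_q)$ put $c_\pi=\prod_{B\in\pi}c_{|B|}$. The moments $\beta_q$ and cumulants $c_q$ of a law on $\R$, and the weights $w$, satisfy
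\begin{equation}\label{eq:mobius}
\beta_\pi=\sum_{\tau\le\pi}c_\tau,\qquad
\sum_{\pi\ge\tau}w(\pi)=\mathbf 1\{\tau\text{ has one block}\}.
\end{equation}

The $q$-th cumulant tensor of a random vector $X$ is
\begin{equation}\label{eq:kappa}
\kappa_q=\sum_{\pi\in\mathcal P_q}w(\pi)\,\E\big[X_{\pi(1)}\otimes\dots\otimes X_{\pi(q)}\big],
\end{equation}
where $\pi(i)$ is the block containing $i$, and the $X_B$, $B\in\pi$, are independent copies of $X$. Let $\kappa_\pi$ be the tensor product of the $\kappa_{|B|}$, $B\in\pi$, each placed in the positions $B$. Then $\E X^{\otimes q}=\sum_{\pi\in\mathcal P_q}\kappa_\pi$. The $q$-th cumulant of $X^Ty$ is $\langle\kappa_q,y^{\otimes q}\rangle$, and a Gaussian vector has $\kappa_q=0$ for $q\ge3$.

\begin{theorem}[Marcinkiewicz, Ostrovskii; see \cite{EF}]\label{thm:ostr}
Suppose that the moment generating function $F$ of a probability law on $\R$ is entire, has no zeros, and satisfies $\log^+\log^+\max_{|t|\le r}|F(t)|=o(r)$ as $r\to\infty$. Then the law is normal.
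\end{theorem}

We use it in the following form, which is derived in Appendix~\ref{app:2}.

\begin{lemma}[a criterion for normality]\label{lem:normal}
Suppose that a probability law has $\beta_q^{1/q}=o(q/\log q)$ along even $q$, and $|c_q|^{1/q}=o(q)$. Then $c_q=0$ for all $q\ge3$.
\end{lemma}

\section{Kernel Matrices of Light-tailed Data}\label{sec:model}

\subsection{Model and Notations}

Call a random vector $U$ \emph{moderate} if it has finite moments of all orders and, for every $q$,
\begin{equation}\label{eq:moderate}
\E(U^TU')^q=|\E U^{\otimes q}|^2=O(1).
\end{equation}
For independent $U,V$ and a deterministic matrix $L$,
\begin{equation}\label{eq:cs}
\E(U^TLV)^q=\langle\E U^{\otimes q},L^{\otimes q}\,\E V^{\otimes q}\rangle\le\|L\|^q\,|\E U^{\otimes q}|\,|\E V^{\otimes q}|.
\end{equation}
So $U^TLV$ is bounded in every $L^r$ when $U,V$ are moderate and $\|L\|=O(1)$.

Put $\xi=X^TX'$. A \emph{label} $Z$ is a measurable function of $X$ with finitely many values. Given a label, let
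\[
\mu=\E[X\mid Z],\qquad \Sigma=\operatorname{Cov}(X\mid Z),\qquad \tilde X=\mu+\Sigma^{1/2}g,
\]
where $g\sim\cN(0,I_p)$ is independent of $X$. Thus $\tilde X$ is a Gaussian mixture with one component for each value of $Z$. Let $\tilde A$ be the matrix of Eqn.~\eqref{eq:A} built from independent copies of $\tilde X$. The objects attached to $X'$ are written $Z',\mu',\Sigma'$.

\subsection{Statement of the Main Theorems}

We use three conditions. Each involves the data only through the law of the scalar $\xi$.
\begin{enumerate}
\item {\bf (C.Moment)} $X$ is moderate.
\item {\bf (C.Tail)} The numbers $M_q=\limsup_n\E\xi^q$ satisfy $M_q^{1/q}=o(q/\log q)$ as $q\to\infty$ along even integers.
\item {\bf (C.Kernel)} $k$ is a fixed Borel function with $|k(x)|\le C(1+|x|)^C$ for some $C$. Its set of discontinuities is null for every subsequential limit law of $\xi$.
\end{enumerate}

\begin{remark}
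The $L^q$ norm of a Poisson variable is of order $q/\log q$, while that of a Gaussian is of order $\sqrt q$. Since $p$ is arbitrary, $X$ may also be the image of the raw data under any feature map.
\end{remark}

\begin{theorem}[central limit theorem for inner products]\label{thm:clt}
Assume {\bf (C.Moment)} and {\bf (C.Tail)}, and let $N_n\to\infty$ be any sequence of positive integers. There is a label $Z$ with at most $N_n$ values such that the following hold.
\begin{itemize}
\item[(i)] For every moderate $Y\in\R^p$ independent of $X$,
\[
d\big(\Law(X^TY\mid Z,Y),\ \cN(\mu^TY,\,Y^T\Sigma Y)\big)\to0\quad\text{in probability.}
\]
\item[(ii)] $d\big(\Law(\xi\mid Z,Z'),\ \cN(\mu^T\mu',\,\Tr\Sigma\Sigma')\big)\to0$ in probability.
\item[(iii)] $\tilde X$ is moderate, and for every $q$,
\begin{equation}\label{eq:close}
\sup_{|T|\le1}\E\langle T,X^{\otimes q}-\tilde X^{\otimes q}\rangle^2\to0 .
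\end{equation}
\end{itemize}
\end{theorem}

\begin{theorem}[Gaussian mixture equivalence of the spectrum]\label{thm:main}
Assume {\bf (C.Moment)} and {\bf (C.Tail)}, and let $Z$ be the label of Thm.~\ref{thm:clt}. Then for every $k$ satisfying {\bf (C.Kernel)},
\[
d(ESD_A,ESD_{\tilde A})\to0\quad\text{almost surely.}
\]
The same holds if $\tilde X$ is any moderate vector, coupled with $X$, that satisfies Eqn.~\eqref{eq:close} for all $q$.
\end{theorem}

\begin{remark}
Every law can be approximated by a mixture of very many point masses. The content of the theorems is that $N_n$ may be negligible compared with both $n$ and $p$. The same mixture serves for all kernels $k$.
\end{remark}

For a kernel $k$, let $a_j=\E k(\zeta)h_j(\zeta)$, where $h_j$ are the orthonormal Hermite polynomials.

\begin{corollary}[a fourth moment criterion]\label{cor:four}
Assume {\bf (C.Moment)} and {\bf (C.Tail)}. Suppose that $S=\E XX^T$ satisfies $\Tr S^2=1$ and $\|S\|\to0$.
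\begin{itemize}
\item[(i)] If $\E\xi^4\to3$, then $\xi\to\zeta$ in law, and Thm.~\ref{thm:main} holds with $\tilde X\sim\cN(0,S)$.
\item[(ii)] Let $S=p^{-1/2}I_p$ and $n/p^\ell=\theta+O(p^{-1/2})$, with $\theta>0$ and an integer $\ell\ge1$. Let $k$ be piecewise continuous with polynomial growth. If $\E\xi^4\to3$, then $ESD_A$ converges weakly almost surely. The Stieltjes transform of the limit is the solution with $\Im m>0$ of
\begin{equation}\label{eq:cubic}
-\frac1m=z+\frac{a_\ell^2\,m}{1+a_\ell\sqrt{\ell!\,\theta}\;m}+m\sum_{j>\ell}a_j^2 .
\end{equation}
\item[(iii)] Conversely, in the setting of (ii) with $\ell=1$, if this limit holds for the one kernel $k(x)=\sgn(x)|x|^{1/2}$, then $\E\xi^4\to3$.
\end{itemize}
\end{corollary}

For $\ell=1$, Eqn.~\eqref{eq:cubic} is the equation of \cite{CS}, whose matrix is $\sqrt{n/p}$ times ours. For Gaussian data and every $\ell$, part (ii) is known \cite{LY}, \cite[Sec.~2.2]{DLMY}, and we use that case.

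\subsection{Examples}

In the examples $X=p^{-1/4}Y$ and $p\to\infty$.

\subsubsection{Example: subgaussian and log-concave data}

Suppose that $\|u^TY\|_{L^q}\le K\sqrt q\,|u|$ for all $u\in\R^p$ and $q\ge2$. For even $q$ and a standard Gaussian vector $g$,
\[
\E\xi^q\le(K\sqrt q)^q\,p^{-q/2}\,\E|Y|^q,\qquad
\E\zeta^q\cdot\E|Y|^q=\E(g^TY)^q\le(K\sqrt q)^q\,\E|g|^q .
\]
Since $\E\zeta^q\ge(q/e)^{q/2}$ and $p^{-q/2}\E|g|^q\to1$, we get $M_q^{1/q}\le K^2\sqrt{eq}$. So the theorems apply to every subgaussian distribution.

If instead $|Y|\le K\sqrt p$ and $\|u^TY\|_{L^q}\le Kq^{1/\alpha}|u|$, then $M_q^{1/q}\le K^2q^{1/\alpha}$. The theorems apply for every $\alpha>1$.

An isotropic log-concave $Y$ has $\|u^TY\|_{L^q}\le Kq|u|$, so $X$ is moderate. Also $\xi\to\zeta$ in law, by \cite{JLV} combined with the isoperimetric bound of \cite{Ch}. Thus $M_q=\E\zeta^q$, and Eqn.~\eqref{eq:cubic} holds for all such data.

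Mixtures cannot be avoided. Let $Y$ be $\sqrt2(g,0)$ or $\sqrt2(0,g)$ with equal probability, where $g\sim\cN(0,I_{p/2})$. This vector is isotropic and subgaussian, and its norm concentrates. But $\E\xi^4\to6$, so the cubic equation fails for the kernel in Cor.~\ref{cor:four}(iii).

\subsubsection{Example: Poisson tails and exponential marginals}

Let $b=\lfloor\sqrt n\rfloor$ and $p=b^2$. Both models below are moderate and have $S=p^{-1/2}I_p$.

(a) Fix $h>0$. Let $X$ have i.i.d.\ symmetric coordinates that equal $\pm\sqrt h$ with total probability $1/(h\sqrt p)$ and vanish otherwise. Then $\xi\in h\mathbb Z$, and $|\xi|\le hD$ for a binomial variable $D$ of mean $\lambda=h^{-2}$. Use $x^q\le(q/et)^qe^{tx}$ and $\E e^{tD}\le e^{\lambda(e^t-1)}$ with $t=\log(1+q/\lambda)$. This gives
\[
M_q^{1/q}\le\frac{hq}{\log(1+h^2q)}=(h+o(1))\frac q{\log q}.
\]

(b) Let $Y=y_1\otimes y_2$, with $y_1,y_2$ independent and uniform on $\{-1,1\}^b$. Then $|Y|=\sqrt p$, and $\|u^TY\|_{L^q}\le q|u|$ by hypercontractivity. Here $\xi\to\zeta\zeta'$ in law.

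\begin{lemma}[sharpness]\label{lem:sharp}
In both models, for every choice of labels with $o(\sqrt p)$ values, Thm.~\ref{thm:clt}(ii) fails, and the conclusion of Thm.~\ref{thm:main} fails for a continuous kernel.
\end{lemma}

The proof is in Appendix~\ref{app:3}. By (a), $o(q/\log q)$ cannot be replaced by $\epsilon q/\log q$ for any $\epsilon>0$. By (b), the range $\alpha>1$ cannot be extended to $\alpha=1$.

\section{Proof of the Main Theorems}\label{sec:proof}

Sec.~\ref{sec:pos} constructs the label and proves the positivity of the cumulants, using only {\bf (C.Moment)}. Thm.~\ref{thm:clt} follows in Sec.~\ref{sec:clt}. Sec.~\ref{sec:comp} gives a comparison lemma for spectra, which yields Thm.~\ref{thm:main} and Cor.~\ref{cor:four} in Sec.~\ref{sec:main}. Sec.~\ref{sec:rect} treats rectangular matrices.

\subsection{Regular Labels and Positive Definite Cumulants}\label{sec:pos}

Fix a label and write $\Eb=\E[\,\cdot\mid Z,Z']$. Let $\beta_q=\Eb\xi^q$, and let $c_q$ be the corresponding conditional cumulants of $\xi$. Let $\kappa_q$ and $\kappa_q'$ be the cumulant tensors of $X$ given $Z$ and of $X'$ given $Z'$. Define
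\[
\Gamma_q=\langle\kappa_q,\kappa_q'\rangle,\qquad
\delta_q=\sup_{|f|,|h|\le1}\big|\Eb[(\xi^q-\beta_q)f(X)h(X')]\big| .
\]
All of these are functions of $(Z,Z')$, and $\Gamma_1=\mu^T\mu'$, $\Gamma_2=\Tr\Sigma\Sigma'$. Call the sequence of labels \emph{regular} if $\E\delta_q\to0$ for every $q$.

The next lemma adapts the regularity and counting lemmas of graph theory. Its proof is in Appendix~\ref{app:4}.

\begin{lemma}[regularity and counting]\label{lem:reg}
Let $X$ be moderate.
\begin{itemize}
\item[(i)] For any $N_n\to\infty$ there are regular labels with at most $N_n$ values.
\item[(ii)] Let $a$ and $b$ range over fixed finite sets. Given $(Z,Z')$, let $X_a$ and $X_b'$ be independent vectors with laws $\Law(X\mid Z)$ and $\Law(X'\mid Z')$ respectively. For regular labels and fixed integers $e_{ab}\ge0$,
\[
\Eb\prod_{a,b}(X_a^TX_b')^{e_{ab}}-\prod_{a,b}\beta_{e_{ab}}\to0\quad\text{in every }L^r .
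\]
\end{itemize}
\end{lemma}

\begin{lemma}[cumulants are positive definite]\label{lem:pos}
Let $X$ be moderate.
\begin{itemize}
\item[(i)] For any labels, $c_q$ and $\Gamma_q$ are bounded in every $L^r$, $\E\Gamma_\pi=|\E\kappa_\pi|^2$ for every partition $\pi$, and $\tilde X$ is moderate.
\item[(ii)] For regular labels, $c_q-\Gamma_q\to0$ in every $L^r$. Consequently
\begin{equation}\label{eq:pyth}
\E\xi^q=\sum_{\pi\in\mathcal P_q}|\E\kappa_\pi|^2+o(1),
\qquad\text{and}\qquad \limsup_n\E c_q^2\le M_{2q}.
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
(i) By Eqn.~\eqref{eq:kappa}, with conditionally independent copies indexed by blocks,
\begin{equation}\label{eq:Gamma}
\Gamma_q=\sum_{\pi,\sigma\in\mathcal P_q}w(\pi)w(\sigma)\,\Eb\prod_{B\in\pi,\ B'\in\sigma}(X_B^TX'_{B'})^{|B\cap B'|}.
\end{equation}
Unconditionally, each $X_B^TX'_{B'}$ has the law of $\xi$. By the inequalities of Jensen and H\"older, $\Gamma_q$ is bounded in every $L^r$. So is $c_q$, which is a polynomial in $\beta_1,\dots,\beta_q$.

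Next, $\Gamma_\pi=\langle\kappa_\pi,\kappa_\pi'\rangle$, and the two tensors are i.i.d. Hence $\E\Gamma_\pi=|\E\kappa_\pi|^2$. Finally, $\E\tilde X^{\otimes q}$ is the sum of the $\E\kappa_\pi$ over partitions with blocks of size at most two, so its norm is bounded.

(ii) By Lemma~\ref{lem:reg}(ii), the conditional expectation in Eqn.~\eqref{eq:Gamma} equals $\beta_{\pi\wedge\sigma}$, up to an error that vanishes in every $L^r$. By Eqn.~\eqref{eq:mobius},
\[
\sum_{\pi,\sigma}w(\pi)w(\sigma)\beta_{\pi\wedge\sigma}
=\sum_\tau c_\tau\Big(\sum_{\pi\ge\tau}w(\pi)\Big)^2=c_q .
\]
Thus $c_q-\Gamma_q\to0$ in every $L^r$. It follows that $\E\xi^q=\sum_\pi\E c_\pi=\sum_\pi\E\Gamma_\pi+o(1)$, which is the first claim in Eqn.~\eqref{eq:pyth}. For the second, apply the first with $2q$ in place of $q$. Every term of the sum is non-negative, and a partition into two blocks of size $q$ contributes $\E\Gamma_q^2=\E c_q^2+o(1)$.
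\end{proof}

\subsection{Proof of Thm.~\ref{thm:clt}}\label{sec:clt}

\begin{proof}
Choose regular labels by Lemma~\ref{lem:reg}(i).

{\bf Step 1. The higher cumulants vanish.}
The random sequences $(\beta_q)_{q\ge1}$ are tight in $\R^{\mathbb N}$. Let $(\beta_q^*)$ be a limit in law along a subsequence. The set of moment sequences of probability laws on $\R$ is closed in $\R^{\mathbb N}$, by tightness and uniform integrability. So $(\beta_q^*)$ is almost surely a moment sequence. Its cumulants $c_q^*$ are the limits in law of the $c_q$. Fatou's lemma and Eqn.~\eqref{eq:pyth} give
\[
\E\beta_q^*\le M_q\quad(q\text{ even}),\qquad \E(c_q^*)^2\le M_{2q}.
\]
By Markov's inequality and the Borel--Cantelli lemma, almost surely, for all large $q$,
\[
\beta_q^*\le2^qM_q\quad(q\text{ even}),\qquad |c_q^*|\le2^qM_{2q}^{1/2}.
\]
By {\bf (C.Tail)}, Lemma~\ref{lem:normal} applies to almost every realization, and $c_q^*=0$ for $q\ge3$. This holds for every subsequential limit, so $c_q\to0$ in probability. With Lemma~\ref{lem:pos} we conclude that
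\begin{equation}\label{eq:vanish}
\Gamma_q\to0\ \text{ in every }L^r\ \ (q\ge3),\qquad
|\E\kappa_\pi|\to0\ \text{ if $\pi$ has a block of size at least }3.
\end{equation}

{\bf Step 2. Parts (i) and (ii).}
By the method of moments, for all $\epsilon,K>0$ there are $Q$ and $\eta>0$ with the following property. If the first two cumulants of a law are at most $K$ in modulus, and those of orders $3,\dots,Q$ are at most $\eta$, then the law is within $\epsilon$ of the normal law with the same mean and variance. Part (ii) follows from Step 1, since $c_1,c_2$ are tight, $c_1=\Gamma_1$, and $c_2-\Gamma_2\to0$.

Given $(Z,Y)$, the $q$-th cumulant of $X^TY$ is $\langle\kappa_q,Y^{\otimes q}\rangle$, and
\[
\E\langle\kappa_q,Y^{\otimes q}\rangle^2=\langle\E\,\kappa_q\otimes\kappa_q,\ \E Y^{\otimes2q}\rangle\le(\E\Gamma_q^2)^{1/2}\,|\E Y^{\otimes 2q}| .
\]
This is bounded for $q\le2$ and tends to zero for $q\ge3$, which gives part (i).

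{\bf Step 3. Part (iii).}
The vector $\tilde X$ is moderate by Lemma~\ref{lem:pos}(i). Let $X^*$ be a copy of $X$ with the same label, conditionally independent of $X$ given $Z$. Expand the conditional moments in cumulant tensors. Each of
\[
\E[X^{\otimes q}\otimes (X^*)^{\otimes q}]-\E[X^{\otimes q}\otimes\tilde X^{\otimes q}],
\qquad \E (X^*)^{\otimes2q}-\E\tilde X^{\otimes2q}
\]
is a sum of tensors $\E\kappa_\pi$, where $\pi\in\mathcal P_{2q}$ has a block of size at least $3$. Both tend to zero by Eqn.~\eqref{eq:vanish}. Hence, uniformly in $|T|\le1$,
\[
\E\langle T,X^{\otimes q}-\tilde X^{\otimes q}\rangle^2=\E\langle T,X^{\otimes q}-(X^*)^{\otimes q}\rangle^2+o(1)=2\E W^2+o(1),
\]
where $W=\langle T,X^{\otimes q}-\E[X^{\otimes q}\mid Z]\rangle$.

Put $f(X)=\sgn W-\E[\sgn W\mid Z]$. Then $|f|\le2$, $\E[f(X)\mid Z]=0$, and $\E|W|=\langle T,\E f(X)X^{\otimes q}\rangle$. Therefore
\[
(\E|W|)^2\le\E f(X)f(X')\xi^q=\E f(X)f(X')(\xi^q-\beta_q)\le4\E\delta_q\to0 .
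\]
Also $\E W^4\le16|\E X^{\otimes4q}|=O(1)$. Thus $\E W^2\le(\E|W|)^{2/3}(\E W^4)^{1/3}\to0$, uniformly in $T$.
\end{proof}

\subsection{A Comparison Lemma}\label{sec:comp}

We exchange the data points one at a time, following Lindeberg's method as used for related models in \cite{DV,Ya}. Since the coordinates are dependent, a whole vector is exchanged at once. Quadratic forms of the rows need not concentrate here, so we compare them instead.

\begin{lemma}[comparison of spectra]\label{lem:comp}
Let $(U,\tilde U)$ be a coupled pair of moderate vectors in a Euclidean space, such that
\begin{equation}\label{eq:eps}
\epsilon_n:=\sup_{|T|\le1}\E\big|U^TTU-\tilde U^TT\tilde U\big|\to0 .
\end{equation}
Let $J$ be a deterministic symmetric matrix with $\|J\|=O(1)$. Let $A$ and $\tilde A$ have zero diagonal and off-diagonal entries $U_i^TJU_j/\sqrt n$ and $\tilde U_i^TJ\tilde U_j/\sqrt n$, where the pairs $(U_i,\tilde U_i)$ are independent copies of $(U,\tilde U)$. Then $\E m_A(z)-\E m_{\tilde A}(z)\to0$.
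\end{lemma}

\begin{proof}
Put $C=\E UU^T+\E\tilde U\tilde U^T$. By Eqn.~\eqref{eq:moderate}, $|C|=O(1)$.

{\bf Step 1. Reduction to $\|C\|=O(n^{-1/2})$.}
Fix $K\ge1$, and let $\Pi$ be the spectral projection of $C$ onto eigenvalues larger than $K/\sqrt n$. Then
\[
\rank\Pi\le|C|^2n/K^2,\qquad \Tr\Pi C\le|C|^2\sqrt n/K .
\]
Let $U^\circ=(I-\Pi)U$, and let $A^\circ$ be the matrix built from the $U_i^\circ$. The difference $A-A^\circ$ is a matrix of rank at most $2\rank\Pi$, minus a diagonal matrix whose entries are copies of
\[
n^{-1/2}\big(2(\Pi JU^\circ)^T\Pi U+(\Pi U)^TJ\,\Pi U\big).
\]
We have $\E|\Pi U|^2\le\Tr\Pi C$ and $\E|\Pi JU^\circ|^2\le\|J\|^2(K/\sqrt n)\rank\Pi$, and both are $O(\sqrt n/K)$. So the diagonal entries have mean modulus $O(1/K)$. By Eqn.~\eqref{eq:pert}, $\E|m_A-m_{A^\circ}|=O(1/K)$, with a constant independent of $K$. The same holds for $\tilde A$.

The projected pair is moderate and satisfies Eqn.~\eqref{eq:eps}. Letting $K\to\infty$ after $n\to\infty$, we may assume that $\|C\|=O(n^{-1/2})$.

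{\bf Step 2. Reduction to one row.}
Let $V_1,\dots,V_{n-1}$ be independent, each with the law of $U$ or of $\tilde U$, and independent of $\omega=(U,\tilde U)$. Put $a(u)=n^{-1/2}(u^TJV_j)_{j<n}$. We claim that
\begin{equation}\label{eq:row}
\E\big|a(U)^TBa(U)-a(\tilde U)^TBa(\tilde U)\big|\to0,
\end{equation}
uniformly over the choice of these laws and over matrices $B=B(V_1,\dots,V_{n-1})$ with $\|B\|\le1$.

Granting this, replace $U_i$ by $\tilde U_i$ for $i=1,\dots,n$ in turn. The minor in Eqn.~\eqref{eq:schur} is unchanged by the $i$-th replacement. By Eqn.~\eqref{eq:lip}, and Eqn.~\eqref{eq:row} with $B=vR$ and $B=v^2R^2$, each replacement changes the expected trace of the resolvent by $o(1)$, uniformly in $i$. Summing and dividing by $n$ proves the lemma.

To prove Eqn.~\eqref{eq:row} we may take $B$ real. We treat its diagonal and off-diagonal entries separately. The symbols $\E_\omega$ and $\E_V$ denote averages over $\omega$ alone and over the $V_j$ alone. All moment bounds below follow from Eqn.~\eqref{eq:cs} and H\"older's inequality.

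{\bf Step 3. The diagonal entries.}
They contribute $Q_1=n^{-1}\sum_jB_{jj}h_j(\omega)$, where $h_j(\omega)=(U^TJV_j)^2-(\tilde U^TJV_j)^2$. With $s=\sgn Q_1$, the Cauchy--Schwarz inequality gives
\[
(\E_\omega|Q_1|)^2\le\frac1n\sum_j(\E_\omega\, sh_j)^2\le\E_{\omega,\omega'}\Big|\frac1n\sum_jh_j(\omega)h_j(\omega')\Big| .
\]
Given $\omega$ and $\omega'$ the summands are independent, and their unconditional second moments are bounded. Replacing each by its $\E_V$-mean therefore changes the full expectation of the right side by $O(n^{-1/2})$. That mean is
\[
U^TT_jU-\tilde U^TT_j\tilde U,\qquad T_j=\E_V\big[h_j(\omega')\,JV_jV_j^TJ\big].
\]
The matrix $T_j$ depends only on $\omega'$. Writing $|T_j|^2$ as an average over two independent copies of $V_j$ shows that $\E|T_j|^2=O(1)$. By Eqn.~\eqref{eq:eps}, $(\E|Q_1|)^2=O(n^{-1/2}+\epsilon_n)$.

{\bf Step 4. The off-diagonal entries.}
They contribute $Q_2=\langle B,D(U)-D(\tilde U)\rangle$, where $D(u)$ is $a(u)a(u)^T$ with its diagonal set to zero. For fixed $V_j$, let $s(\omega)=\sgn Q_2$. Since $|B|^2\le n$,
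\begin{equation}\label{eq:four}
\begin{split}
(\E_\omega|Q_2|)^2&\le n\,\big|\E_\omega\, s\,(D(U)-D(\tilde U))\big|^2\\
&=\E_{\omega,\omega'}\,s(\omega)s(\omega')\big[H(U,U')-H(U,\tilde U')-H(\tilde U,U')+H(\tilde U,\tilde U')\big],
\end{split}
\end{equation}
where
\[
H(u,u')=\frac1n\sum_{j\ne l}\alpha_j\alpha_l,\qquad \alpha_j=\alpha_j(u,u')=(u^TJV_j)(u'^TJV_j).
\]
Write $\alpha_j=n^{-1/2}u^TL_ju'+\alpha_j^\circ$, where $L_j=\sqrt n\,J\,\E[V_jV_j^T]\,J$. Then $\E_V\alpha_j^\circ=0$, and $\|L_j\|=O(1)$ by Step 1. Accordingly $H=H_0+H_1+H_2$, with
\[
H_0=\frac1{n^2}\sum_{j\ne l}(u^TL_ju')(u^TL_lu'),\qquad
H_1=\frac1{\sqrt n}\sum_jt_j\alpha_j^\circ,\qquad
H_2=\frac1n\sum_{j\ne l}\alpha_j^\circ\alpha_l^\circ,
\]
and $t_j=\frac2n\sum_{l\ne j}u^TL_lu'$.

Put $\Delta=\E_\omega\, s\,(UU^T-\tilde U\tilde U^T)$. Eqn.~\eqref{eq:eps} gives $|\Delta|\le\epsilon_n$, for every value of the $V_j$. So the contribution of $H_0$ to Eqn.~\eqref{eq:four} is
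\[
n^{-2}\sum_{j\ne l}\Tr(\Delta L_j\Delta L_l)=O(\epsilon_n^2).
\]

Let $\nu$ be the average of the laws of $U$ and $\tilde U$. Both laws have density at most $2$ with respect to $\nu$. So for $i=1,2$ the contribution of $H_i$ is at most $16\|H_i\|$, where $H_i$ is regarded as a symmetric integral operator on $L^2(\nu)$. Moreover
\[
\E_V\|H_i\|^4\le\int\E_V\big[H_i(u_1,u_2)H_i(u_2,u_3)H_i(u_3,u_4)H_i(u_4,u_1)\big]\,d\nu^{\otimes4}.
\]
The right side is $n^{-2i}$ times a sum over $4i$ indices, with $i$ distinct indices on each edge of a four-cycle. All factors $\alpha_j^\circ$ and $t_j$ are bounded in every $L^r$. A term vanishes if some index value occurs only once. The terms with fewer than $2i$ distinct values contribute $O(1/n)$ in total.

In each of the remaining $O(n^{2i})$ terms, every value occurs exactly twice, on two different edges $e\ne e'$. Apart from the $t_j$, such a term is a product of factors $\E_V[\alpha_j^\circ(e)\alpha_j^\circ(e')]$. We bound one of them. The edge $e$ has a vertex outside $e'$; say $e=\{1,2\}$ and $1\notin e'$. Then
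\[
\E_V[\alpha_j^\circ(e)\alpha_j^\circ(e')]=u_1^TJy,\qquad y=\E_V[\psi V_j],\qquad \psi=(u_2^TJV_j)\,\alpha_j^\circ(e').
\]
The vector $y$ does not depend on $u_1$, and $|y|^2\le\|C\|\,\E_V\psi^2$ by Cauchy--Schwarz. Integrating over $u_1$ first,
\[
\int(u_1^TJy)^2d\nu^{\otimes4}\le\|J\|^2\|C\|^2\int\E_V\psi^2\,d\nu^{\otimes4}=O(1/n).
\]
Each remaining term is thus $O(n^{-1/2})$, and $\E_V\|H_i\|^4=O(n^{-1/2})$. Hence $\E|Q_2|\to0$. None of the bounds depends on $B$ or on the choice of the laws of the $V_j$, so Eqn.~\eqref{eq:row} follows.
\end{proof}

\subsection{Proof of Thm.~\ref{thm:main} and Cor.~\ref{cor:four}}\label{sec:main}

\begin{proof}[Proof of Thm.~\ref{thm:main}]
Let $\tilde X$ be moderate and satisfy Eqn.~\eqref{eq:close}, and put $\tilde\xi=\tilde X^T\tilde X'$. The mean spectral distributions of $A$ and $\tilde A$ have bounded second moments. By Eqn.~\eqref{eq:reduce} it suffices to show that $\E m_A-\E m_{\tilde A}\to0$. Passing to a subsequence, we may assume that $\xi$ converges to a law $\rho$.

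{\bf Step 1. Reduction to a polynomial kernel.}
By {\bf (C.Tail)}, $\rho$ has an entire moment generating function. So it is determined by its moments, and polynomials are dense in $L^2(\rho)$. Eqn.~\eqref{eq:close} implies $|\E X^{\otimes q}-\E\tilde X^{\otimes q}|\to0$. By Eqn.~\eqref{eq:moderate}, $\E\tilde\xi^q-\E\xi^q\to0$, and so $\tilde\xi$ also converges to $\rho$.

Given $\epsilon>0$, choose a polynomial $k_0$ with $\int(k-k_0)^2d\rho<\epsilon^2$. By {\bf (C.Kernel)} and uniform integrability, both $\E(k-k_0)^2(\xi)$ and $\E(k-k_0)^2(\tilde\xi)$ converge to this integral. By Eqn.~\eqref{eq:pert}, replacing $k$ by $k_0$ changes each of $\E m_A$ and $\E m_{\tilde A}$ by at most $\epsilon/v^2$ for large $n$.

{\bf Step 2. Polynomial kernels.}
For $k(x)=\sum_{q=0}^Db_qx^q$, put
\[
\phi(x)=(1,x,x^{\otimes2},\dots,x^{\otimes D}),\qquad J=b_0I\oplus\dots\oplus b_DI .
\]
Then $k(x^Ty)=\phi(x)^TJ\phi(y)$. The vectors $U=\phi(X)$ and $\tilde U=\phi(\tilde X)$ are moderate, since $U^TU'=\sum_{q\le D}\xi^q$ and likewise for $\tilde U$. If $T_{qr}$ are the blocks of $T$, then
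\[
U^TTU-\tilde U^TT\tilde U=\sum_{q,r\le D}\langle T_{qr},X^{\otimes(q+r)}-\tilde X^{\otimes(q+r)}\rangle .
\]
So Eqn.~\eqref{eq:close} implies Eqn.~\eqref{eq:eps}, and Lemma~\ref{lem:comp} completes the proof.
\end{proof}

We will use the following observation. If $Z$ has $N$ values and $W$ is a random vector, then the second moment matrix of $\E[W\mid Z]$ has rank at most $N$ and is dominated by $\E WW^T$. Hence
\begin{equation}\label{eq:rankN}
\E\big|\E[W\mid Z]\big|^2\le N\,\|\E WW^T\| .
\end{equation}

\begin{proof}[Proof of Cor.~\ref{cor:four}]
Apply Thm.~\ref{thm:clt} with $N_n=\lceil\|S\|^{-1/2}\rceil$. By Eqn.~\eqref{eq:rankN}, $\E|\mu|^2\to0$. By Thm.~\ref{thm:clt}(ii), every subsequential limit of $\xi$ has the form $\sqrt\Gamma\,\zeta$, with $\Gamma\ge0$ independent of $\zeta$. The moments converge as well. Since $\E\xi^2=\Tr S^2=1$, we have $\E\Gamma=1$.

(i) The assumption gives $\E\Gamma^2=1$. So $\Gamma=1$, and $\xi\to\zeta$ in law.

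Let $G\sim\cN(0,S)$ be independent of $X$. Given $G$, the variable $G^TG'$ is centered normal with variance $G^TSG=\sum_i\lambda_i^2\zeta_i^2$, where $\lambda_i$ are the eigenvalues of $S$. This variance tends to $1$ in every $L^r$. So $G$ is moderate and $G^TG'\to\zeta$ in law.

Given $X$, the variable $X^TG$ is centered normal with variance $X^TSX$, whose mean is $1$. By Eqn.~\eqref{eq:cs},
\[
3\E(X^TSX)^2=\E(X^TG)^4\le3+o(1).
\]
Thus $X^TSX\to1$ in $L^2$, and $X^TG\to\zeta$ in law. All three inner products are bounded in every $L^r$, so for every $q$,
\[
|\E X^{\otimes q}-\E G^{\otimes q}|^2=\E\xi^q-2\E(X^TG)^q+\E(G^TG')^q\to0 .
\]
Let $P(x)=\langle T,x^{\otimes q}\rangle$ with $|T|\le1$; we may take $T$ symmetric. The last display gives $\E(P(X)-P(G))^2=2\Var P(G)+o(1)$, uniformly in $T$. By the Gaussian Poincar\'e inequality,
\[
\Var P(G)\le\|S\|\,\E|\nabla P(G)|^2\le q^2\|S\|\,|\E G^{\otimes(2q-2)}|\to0 .
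\]
So Eqn.~\eqref{eq:close} holds with $\tilde X=G$, and Thm.~\ref{thm:main} applies.

(ii) Since $\xi\to\zeta$, the kernel satisfies {\bf (C.Kernel)}. The claim follows from (i) and the Gaussian case.

(iii) Expanding Eqn.~\eqref{eq:cubic} at $z=\infty$ shows that the limit law has second moment $\sum_{j\ge1}a_j^2=\Var k(\zeta)=\E|\zeta|$. Along a subsequence on which $\xi\to\sqrt\Gamma\,\zeta$, Fatou's lemma gives
\[
\E|\zeta|\le\liminf\,\E\,n^{-1}\Tr A^2=\lim\E|\xi|=\E\sqrt\Gamma\cdot\E|\zeta| .
\]
Since $\E\Gamma=1$, this forces $\Gamma=1$. Hence $\E\xi^4\to3$.
\end{proof}

\subsection{Model with Two Data Sets}\label{sec:rect}

Cheng and Singer \cite{CS} also asked about the singular values of the $n_1\times n_2$ matrix $F_{ij}=k(X_i^TY_j)/\sqrt n$, built from two independent samples, where $n=n_1+n_2$. This is the random feature matrix of a network layer with data $X_i$ and weights $Y_j$.

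\begin{theorem}[rectangular kernel matrices]
Let $X$ and $Y$ both satisfy {\bf (C.Moment)} and {\bf (C.Tail)}, and let $k$ satisfy {\bf (C.Kernel)} with $X^TY$ in place of $\xi$. Let $\tilde F$ be built from the Gaussian mixtures $\tilde X,\tilde Y$ of Thm.~\ref{thm:clt}. If $n_1/n\to\theta\in(0,1)$, then the L\'evy distance between the empirical singular value distributions of $F$ and $\tilde F$ tends to zero almost surely.
\end{theorem}

\begin{proof}
It suffices to compare the spectra of $\left(\begin{smallmatrix}0&F\\F^T&0\end{smallmatrix}\right)$ and its counterpart for $\tilde F$, and Eqn.~\eqref{eq:reduce} applies to them. By Eqn.~\eqref{eq:cs}, the moments of $X^TY$ obey the bound in {\bf (C.Tail)} and differ by $o(1)$ from those of $\tilde X^T\tilde Y$. As in the proof of Thm.~\ref{thm:main}, we may therefore take $k$ to be a polynomial, with $\phi$ and $J$ as defined there.

Let $U$ be $(\phi(X),0)$ with probability $\theta$ and $(0,\phi(Y))$ otherwise. Define $\tilde U$ from $\tilde X,\tilde Y$ with the same coin. Lemma~\ref{lem:comp} applies to this pair and the matrix $\left(\begin{smallmatrix}0&J\\J&0\end{smallmatrix}\right)$. It compares the two block matrices with $n_1$ replaced by a binomial variable $n_1^*$. Changing the type of one point alters one row and one column. By Eqn.~\eqref{eq:pert}, passing from $n_1^*$ to $n_1$ changes the mean Stieltjes transforms by $O(\E|n_1^*-n_1|/n)=o(1)$.
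\end{proof}

\section{Summary and Discussion}\label{sec:disc}

As far as the limiting spectrum of an inner-product kernel matrix is concerned, Gaussian mixtures already exhibit every behavior of light-tailed data. This holds for non-smooth kernels and in every regime of $n$ and $p$, and it stops at Poisson tails. For isotropic data, one fourth moment decides whether the mixture can be replaced by a single Gaussian.

We have written the limit in closed form only in that single-component isotropic case. In general Thm.~\ref{thm:main} reduces the problem to a Gaussian computation, which depends on the joint structure of the covariances of the components.

The proof gives no rate of convergence, since it uses both the regularity lemma and compactness. It would be useful to know how many components are needed for a given accuracy, and whether the label can be computed efficiently from a sample. Our estimates are also insensitive to $o(n)$ eigenvalues, so they say nothing about outliers or local statistics.

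Finally, Lemma~\ref{lem:pos} and Lemma~\ref{lem:comp} do not use {\bf (C.Tail)}. Beyond the threshold, the conditional cumulants of $\xi$ are still positive definite kernels, but compound Poisson laws and products of Gaussians appear as limits. We do not know the full list of possible limits.

\appendix

\section{Lemma in Sec.~\ref{sec:review}}\label{app:2}

\begin{proof}[Proof of Lemma~\ref{lem:normal}]
Let $x$ have the given law. The $L^q$ norms of $x$ increase with $q$, so they are $o(q/\log q)$ along all integers. Fix $\eta>0$. Since $q!\ge(q/e)^q$, there is $q_0\ge3$ with $\E|x|^q/q!\le(\eta/\log q)^q$ for $q\ge q_0$. So $F(t)=\E e^{tx}$ is entire.

By the hypothesis on the cumulants, $g(t)=\sum_qc_qt^q/q!$ is also entire. The identity $F=e^g$ holds for formal power series, hence on the whole plane. Thus $F$ has no zeros.

Let $|t|\le r$ with $\eta r\ge1$, and put $Q=e^{2\eta r}$. In the Taylor series of $F$, the terms with $q<q_0$ are bounded by a polynomial in $r$. Those with $q_0\le q\le Q$ are each at most $(\eta r)^Q$, and the remaining ones are at most $2^{-q}$. Hence $\log^+\log^+\max_{|t|\le r}|F(t)|\le2\eta r+o(r)$. As $\eta$ is arbitrary, Thm.~\ref{thm:ostr} applies.
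\end{proof}

\section{Lemma in Sec.~\ref{sec:model}}\label{app:3}

\begin{proof}[Proof of Lemma~\ref{lem:sharp}]
We first check that $\Var(X^TTX)=O(p^{-1/2})|T|^2$ for symmetric $T$. In model (a), independence gives
\[
\Var(X^TTX)\le hp^{-1/2}\sum_iT_{ii}^2+2p^{-1}\sum_{i\ne j}T_{ij}^2 .
\]
In model (b), put $W_i=y_iy_i^T-I$. These matrices are independent and centered, and their covariance operators have norm at most $2$. We have
\[
XX^T-S=b^{-1}(W_1\otimes I+I\otimes W_2+W_1\otimes W_2).
\]
The three terms are uncorrelated, so the covariance operator of $XX^T$ has norm at most $(4b+4)/b^2$.

Apply Eqn.~\eqref{eq:rankN} to $X$ and to $XX^T-S$. For labels with $o(\sqrt p)$ values it gives $|\mu|\to0$ and $|\Sigma-S|\to0$ in probability. Hence $\mu^T\mu'\to0$, $\Tr\Sigma\Sigma'\to1$ and $\|\Sigma\|\to0$. Thm.~\ref{thm:clt}(ii) would then imply $\xi\to\zeta$, which is false in both models.

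On the other hand, given the labels, $\tilde X^T\tilde X'$ equals $\sum_i\sigma_i\zeta_i\zeta_i'$ up to an error that vanishes in probability. Here $\sigma_i$ are the singular values of $\Sigma^{1/2}\Sigma'^{1/2}$, so $\sum_i\sigma_i^2\to1$ and $\max_i\sigma_i\to0$. Thus $\tilde X^T\tilde X'\to\zeta$ in law. The vector $\tilde X$ is moderate by Lemma~\ref{lem:pos}(i), and $\E\tilde X\tilde X^T=S$. So Cor.~\ref{cor:four}(ii) applies to $\tilde X$ with $\ell=\theta=1$, and $ESD_{\tilde A}$ converges to a law with second moment $\Var k(\zeta)$.

If $ESD_A$ had the same limit, Fatou's lemma would give $\Var k(\zeta)\le\liminf\E k(\xi)^2$. In model (a) this fails for $k(x)=\sin(\pi x/h)$, since $k(\xi)=0$. In model (b) it fails for $k(x)=\sgn(x)|x|^{1/2}$, since $\E|\zeta\zeta'|<\E|\zeta|$.
\end{proof}

\section{Lemma in Sec.~\ref{sec:proof}}\label{app:4}

\begin{proof}[Proof of Lemma~\ref{lem:reg}]
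(i) Fix $j\ge1$ and start from the constant label. Suppose that the current label has $N$ values and that $\E\delta_q>1/j$ for some $q\le j$. The supremum defining $\delta_q$ may be restricted to functions with values $\pm1$. So we can choose such functions $f_{ab},h_{ab}$ for each pair $(a,b)$ of values of the label, with
\[
\E[(\xi^q-\beta_q)\chi]>1/j,\qquad \chi=f_{ZZ'}(X)\,h_{ZZ'}(X').
\]
Split each cell $\{Z=a\}$ according to the values of $f_{ab}$ and $h_{ba}$ for all $b$. The new label has at most $N4^N$ values, and $\chi$ is a function of the two new labels. So the new conditional moment $\hat\beta_q$ satisfies $\E[(\hat\beta_q-\beta_q)\chi]>1/j$, and
\[
\E\hat\beta_q^2-\E\beta_q^2=\E(\hat\beta_q-\beta_q)^2>j^{-2}.
\]
No term of $\sum_{q\le j}\E\beta_q^2$ decreases under refinement, and the sum is at most $\sum_{q\le j}\sup_n\E\xi^{2q}$. The process therefore stops, at a label with at most $N(j)$ values and with $\E\delta_q\le1/j$ for all $q\le j$. The bound $N(j)$ does not depend on $n$.

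For each $n$, use the largest $j\le n$ with $N(j)\le N_n$, and the constant label if there is none. These $j$ tend to infinity, so the labels are regular.

(ii) Replace the factors $(X_a^TX_b')^{e_{ab}}$ by $\beta_{e_{ab}}$ one at a time. One replacement, with $e=e_{ab}$, produces the error
\[
\Eb\big[\big((X_a^TX_b')^e-\beta_e\big)fh\big].
\]
Here $h$ is the product of the other factors that involve $X_b'$, and $f$ is the product of all the remaining ones. Thus $h$ does not involve $X_a$, and $f$ does not involve $X_b'$. Each inner product has unconditionally the law of $\xi$, so all factors are bounded in every $L^r$.

Replacing $f$ and $h$ by $f\mathbf 1_{|f|\le K}$ and $h\mathbf 1_{|h|\le K}$ changes $fh$ by at most $|fh|(|f|+|h|)/K$. This changes the error by $O(1/K)$ in $L^1$. After the truncation, fix all vectors except $X_a$ and $X_b'$; the average over these two is at most $K^2\delta_e$ in modulus. So the error is at most $K^2\E\delta_e+O(1/K)$ in $L^1$. Let $n\to\infty$ and then $K\to\infty$. The errors are bounded in every $L^r$, so they also vanish in every $L^r$.
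\end{proof}

\end{document}
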